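\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\title[Signed solutions with rough, conservative noise]{Signed solutions of nonlinear diffusion equations with rough, conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Porous medium and fast diffusion equations on the torus with nonlinear, spatially dependent, conservative rough noise are shown to be pathwise well-posed for every exponent $m>0$ and all signed data in $L^1$. The theorem of Fehrman and Gess allowed signed data only for $m=1$ and $m>2$. For data with fractional Sobolev regularity, we prove that the solution is a H\"older continuous function of the rough path. For Brownian noise and $m\ge1$, we also remove the assumption that the noise preserves the zero solution.
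\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the porous medium and fast diffusion equations
\begin{equation}\label{eq}
\begin{cases}
\partial_tu=\Delta(|u|^{m-1}u)+\nabla\cdot(A(x,u)\circ\mathrm{d}z_t)&\text{in }\T^d\times(0,T),\\
u=u_0&\text{on }\T^d\times\{0\}.
\end{cases}
\end{equation}
Here $m\in(0,\infty)$, the signal $z$ is an $n$-dimensional, $\alpha$-H\"older geometric rough path, and $A:\T^d\times\R\to\R^{d\times n}$ has the regularity \eqref{regular}.

Fehrman and Gess \cite{FG19} introduced pathwise kinetic solutions of \eqref{eq} and constructed them for all data in $L^2(\T^d)$, under the condition
\begin{equation}\label{vanish}
\nabla_x\cdot A(x,0)=0\quad\text{for every }x\in\T^d.
\end{equation}
They proved uniqueness and continuity in $z$ when $u_0\ge0$, and for signed $u_0$ when $m=1$ or $m>2$. For the other exponents their proof uses a singular moment of the defect measure, which can be infinite if the solution changes sign \cite[Proposition~4.7, Remark~4.8]{FG19}. The same restriction appears in Clini's work on the Dirichlet problem \cite{Clini}. To our knowledge, pathwise uniqueness for signed data has remained open for $m\in(0,1)\cup(1,2]$.

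We remove this restriction with no further assumption on $A$ or $z$. In Theorems~\ref{t:unique} to \ref{t:rds}, the exponent $m\in(0,\infty)$ is arbitrary and \eqref{vanish} is assumed. Solutions are understood in the sense of Definition~\ref{d:sol}, which includes the solutions of \cite{FG19}.

\begin{thm}\label{t:unique}
Let $u^1,u^2$ be pathwise kinetic solutions of \eqref{eq} with data $u_0^1,u_0^2\in L^1(\T^d)$. Then, for almost every $t\in[0,T]$,
\[
\|(u^1_t-u^2_t)_+\|_{L^1(\T^d)}\le\|(u^1_0-u^2_0)_+\|_{L^1(\T^d)}.
\]
Hence solutions are unique, and the solution map is an order-preserving contraction in $L^1(\T^d)$.
\end{thm}

\begin{thm}\label{t:exist}
For every $u_0\in L^1(\T^d)$, equation \eqref{eq} has a pathwise kinetic solution. It belongs to $C([0,T];L^1(\T^d))$ and conserves $\int_{\T^d}u_t\dd x$.
\end{thm}

In \cite{FG19,Clini}, continuity in the noise is obtained by compactness, without a rate, even for nonnegative data. Our proof of uniqueness is quantitative and gives one. Below, $\varrho_\alpha$ is the inhomogeneous $\alpha$-H\"older rough path distance.

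\begin{thm}\label{t:cts}
The map $(z,u_0)\mapsto u$ is continuous from the product of rough path space and $L^1(\T^d)$ into $C([0,T];L^1(\T^d))$. Moreover, for each $\varsigma\in(0,1)$ there is $\vartheta=\vartheta(m,d,\alpha,\varsigma)>0$ with the following property. If $u^1,u^2$ are the solutions driven by $z^1,z^2$ with the same datum $u_0\in W^{\varsigma,1}(\T^d)$, then
\[
\sup_{t\in[0,T]}\|u^1_t-u^2_t\|_{L^1(\T^d)}\le C\varrho_\alpha(z^1,z^2)^{\vartheta}.
\]
The constant $C$ is uniform over bounded sets of rough paths and bounded subsets of $W^{\varsigma,1}(\T^d)$.
\end{thm}

A \emph{rough cocycle} over a measure-preserving flow $(\Omega,\mathcal F,\mathbb P,(S_t))$ is a random geometric rough path with $z_{s,s+t}(\omega)=z_{0,t}(S_s\omega)$ for all $\omega$ and $s,t\ge0$. An example is the lift of a fractional Brownian motion with Hurst parameter $H>\alpha\vee\frac14$; see \cite{BRS}.

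\begin{thm}\label{t:rds}
If $z$ is a rough cocycle, then \eqref{eq} generates a continuous random dynamical system on $L^1(\T^d)$.
\end{thm}

Condition \eqref{vanish} can also be dropped for a range of exponents.

\begin{thm}\label{t:novanish}
Theorems~\ref{t:unique} to \ref{t:rds} hold without \eqref{vanish} if $m=1$, if $m\ge2$, or if
\begin{equation}\label{threshold}
1<m<2\quad\text{and}\quad\alpha>\frac{(m+1)(2-m)}{2+3m-m^2}.
\end{equation}
\end{thm}

The threshold in \eqref{threshold} is smaller than $\frac12$. Theorem~\ref{t:novanish} therefore covers Brownian noise for every $m\ge1$. Finally, the proofs apply to the more general equation
\begin{equation}\label{eqPhi}
\partial_tu=\Delta\Phi(u)+\nabla\cdot(A(x,u)\circ\mathrm{d}z_t).
\end{equation}

\begin{thm}\label{t:general}
Under Assumption~\ref{a:Phi}, Theorems~\ref{t:unique}, \ref{t:exist} and \ref{t:rds} and the continuity statement of Theorem~\ref{t:cts} hold for \eqref{eqPhi}. If in addition $\theta_2>0$ and $C_R$ grows at most polynomially in that assumption, then so does the H\"older estimate, with $\vartheta$ depending on $\Phi$.
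\end{thm}

\begin{remark}
For a smooth signal, one expects no hypothesis on $\Phi$ beyond continuity and monotonicity; see Carrillo \cite{Carrillo}. We do not prove or disprove this for rough signals. In particular, when \eqref{vanish} fails, we leave open the case $m<1$ and the values of $\alpha$ excluded by \eqref{threshold}. We make no claim that \eqref{threshold} or $\vartheta$ is optimal, and we do not treat the whole space.
\end{remark}

\subsection{Applications}
Equations like \eqref{eq} arise in fluctuating hydrodynamics and in mean field limits with common noise; see \cite[Section~1.1]{FG19}. For these models, Theorem~\ref{t:cts} turns any rate of approximation of the rough path into a rate for the solution. Theorem~\ref{t:novanish} allows an additive forcing of mean zero, which can create sign changes from nonnegative data. Theorem~\ref{t:general} includes the enthalpy form of the two-phase Stefan problem, $\Phi(\xi)=\xi_+-(\xi+1)_-$, provided the noise preserves the constant states $-1$ and $0$.

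\subsection{Relation to previous work and methodology}
Testing the kinetic equation with functions transported along characteristics is due to Lions, Perthame and Souganidis \cite{LPS}. Gess and Souganidis treated $x$-dependent conservation laws in \cite{GS15}. In \cite{GS17} they treated degenerate parabolic equations with $x$-independent noise, with a H\"older rate for $BV$ data. A version of \cite{FG19} for more general $\Phi$, in a setting of nonnegative densities, is stated in \cite[Appendix~C]{FG23}.

For Brownian noise, Dareiotis and Gess \cite{DG} proved well-posedness in the It\^o sense for signed data and $m>1$. They do not assume \eqref{vanish}, and they require less of $A$ than we do. Their theorem is not pathwise and does not cover $m<1$. We do not address the identification of their solutions with ours.

We take the time-splitting argument from \cite{GS15,FG19}, and the cancellation between the diffusion and the defect measures from Chen and Perthame \cite{CP}. To explain what is added here, set $\sigma=\sqrt{\Phi'}$ and double the variables, at scale $\epsilon$ in space and scale $\delta$ in the velocity $\xi$. As in \cite{CG,DHV}, the main error is $\epsilon^{-2}$ times the squared $L^2$ modulus of continuity of $\sigma$ at scale $\delta$. One cannot let $\delta\to0$ first, because in time $h$ the characteristics separate the two velocities by $\epsilon h^\alpha$. For $m<2$, the resulting error is of order $\epsilon^{m-2}$ at fixed $h$.

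Under \eqref{vanish}, however, the separation at velocity $\xi$ is only $\epsilon h^\alpha|\xi|$. We therefore regularize in $\log|\xi|$ instead of $\xi$. The error is then controlled by $\int|\xi\sigma'(\xi)|^2\dd\xi$, which is locally finite for every $m>0$. The kernel is no longer translation invariant, and the two defect measures acquire different weights. These weights can be chosen reciprocal, so the cancellation of \cite{CP} survives.

We also estimate the cost of restarting the kernel at each step of the splitting. This allows $h$ and $\delta$ to be powers of $\epsilon$, and gives Theorems~\ref{t:cts} and \ref{t:novanish}. The use of different scales in $x$ and $\xi$ follows \cite{DHV,DG}.

Existence follows the method of generalized solutions \cite{Perthame,DV,GS15}, which is related to the entropy process solutions of \cite{EGHM}. We write the parabolic dissipation inequality in a form that is stable under weak limits. This replaces the fractional Sobolev compactness argument of \cite{FG19}.

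\subsection{Structure of the paper}
Section~\ref{s:prelim} states the assumptions and verifies them for power laws. Solutions are defined in Section~\ref{s:def}. Uniqueness is proved in Section~\ref{s:unique}, and existence and stability in Section~\ref{s:exist}. Appendix~\ref{s:rough} contains the estimates for the characteristics.

\section{Preliminaries}\label{s:prelim}

\subsection{Assumptions}
Fix $d,n\ge1$, $T>0$ and $\alpha\in(0,1)$. The torus has measure one. Signals belong to $C^{0,\alpha}([0,T];G^{\lfloor1/\alpha\rfloor}(\R^n))$, the closure of the lifted smooth paths, with homogeneous norm $\|z\|_\alpha$. If $\pi_l$ is the projection onto the $l$th level, then
\[
\varrho_\alpha(z^1,z^2)=\max_{1\le l\le\lfloor1/\alpha\rfloor}\ \sup_{s<t}\frac{|\pi_l(z^1_{s,t}-z^2_{s,t})|}{|t-s|^{l\alpha}}.
\]
This distance induces the same topology as the homogeneous metric used in \cite{FG19}, and on bounded sets it is at most a constant multiple of that metric \cite[Theorem~8.10]{FV}. As in \cite{FG19}, we assume that
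\begin{equation}\label{regular}
b:=\partial_\xi A\ \text{ and }\ c:=\nabla_x\cdot A\ \text{ belong to }C_b^{\gamma+2}(\T^d\times\R)\ \text{ for some }\gamma>1/\alpha .
\end{equation}
We may take $\gamma$ not to be an integer.

The function $\Phi$ is nondecreasing and locally absolutely continuous. We set
\[
\sigma=\sqrt{\Phi'}\in L^2_{\rm loc}(\R),\qquad\Sigma(\xi)=\int_0^\xi\sigma .
\]
Fix a finite, possibly empty, set $Z\subset\R$ such that $c(\cdot,\xi_0)=0$ for every $\xi_0\in Z$. Fix a smooth function $\kappa$ whose zeros are simple and are exactly the points of $Z$, with $|\kappa|=1$ outside a compact set. If $Z=\emptyset$, take $\kappa=1$. Let $(\Theta_\lambda)_{\lambda\in\R}$ be the flow on $\R$ of the Lipschitz vector field $|\kappa|$, and define
\begin{align*}
\mathcal E_R(\delta)&=\sup_{|\lambda|\le\delta}\int_{-R}^R|\sigma(\Theta_\lambda\xi)-\sigma(\xi)|^2\dd\xi,\\
\mathcal D_R(\epsilon)&=\inf_{\lambda>0}\Big(\big|\{\xi\in[-R,R]:\sigma(\xi)<\lambda\}\big|+\frac\epsilon\lambda\Big).
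\end{align*}

\begin{assumption}\label{a:Phi}
(a) There are $K\ge1$, $\mu\ge0$ and $\iota\in(0,\frac12]$ such that
\[
\sigma\le\bar\sigma:=K\big(|\kappa|^{\iota-\frac12}+|\xi|^\mu\big).
\]
If $\mu>0$, then also $\sigma(\xi)\ge K^{-1}|\xi|^\mu$ for $|\xi|\ge K$.

(b) There are $\theta_1\in(0,1]$ and $\theta_2\in[0,1]$ such that, for $R\ge1$ and $\delta,\epsilon\in(0,1]$,
\[
\mathcal E_R(\delta)\le C_R\delta^{2\theta_1},\qquad\mathcal D_R(\epsilon)\le C_R\epsilon^{\theta_2},
\]
and either $\theta_1=1$ or
\begin{equation}\label{balance}
\theta_1\Big(1+\frac{\alpha\theta_2}{1-\alpha}\Big)>1.
\end{equation}
\end{assumption}

\subsection{Examples}\label{s:examples}
The bound on $\mathcal D_R$ always holds with $\theta_2=0$. Suppose that $\sigma$ is locally absolutely continuous on $\R\setminus Z$ and that $\kappa\sigma'\in L^2_{\rm loc}(\R)$. The maps $\Theta_\lambda$, $|\lambda|\le1$, are uniformly bi-Lipschitz and preserve each component of $\R\setminus Z$. Integrating along the flow gives
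\[
\mathcal E_R(\delta)\le C\delta^2\|\kappa\sigma'\|^2_{L^2(-R-C,R+C)},
\]
so (b) holds with $\theta_1=1$. This covers the Stefan problem above, with $Z=\{-1,0\}$.

For \eqref{eq} we have $\sigma=\sqrt m|\xi|^{(m-1)/2}$. The bound on $\mathcal D_R$ holds with $\theta_2=1\wedge\frac2{m+1}$: take $\lambda=\epsilon^{(m-1)/(m+1)}$ if $m>1$, and $\lambda=\sigma(R)$ if $m\le1$.

Under \eqref{vanish}, take $Z=\{0\}$. Then (a) holds with $\mu=\frac12(m-1)_+$ and $\iota=\frac12(m\wedge1)$. Since $|\kappa\sigma'|\le C|\xi|^{(m-1)/2}$ on $[-1,1]$, (b) holds with $\theta_1=1$ for every $m>0$.

Without \eqref{vanish}, take $Z=\emptyset$ and $m\ge1$, so that (a) holds. If $m=1$ or $m>2$, then $\theta_1=1$. If $1<m\le2$, then
\[
\mathcal E_R(\delta)\le C\delta^m+C\delta^2\int_\delta^{R}\xi^{m-3}\dd\xi .
\]
For $m=2$ every $\theta_1<1$ is allowed, so \eqref{balance} can be met. For $1<m<2$ we have $\theta_1=\frac m2$, and \eqref{balance} is equivalent to \eqref{threshold}.

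In all these power law cases, $\theta_2>0$ and $C_R$ grows polynomially. It therefore suffices to prove Theorem~\ref{t:general}. Assumption~\ref{a:Phi} is in force from now on.

\section{Definition of pathwise kinetic solutions}\label{s:def}

Write $\X=\T^d\times\R$, with points $X=(x,\xi)$ and $X'=(y,\eta)$. The $n$ vector fields $V=(-b,c)$ on $\X$ are divergence free. For $s,t\in[0,T]$, in either order, let $\Psi_{s,t}=(Y_{s,t},\Pi_{s,t})$ be the flow from time $s$ to time $t$ of $\mathrm{d}X=V(X)\circ\mathrm{d}z$. It is a limit of flows driven by smooth paths. Hence it preserves Lebesgue measure, and $\Pi_{s,t}(x,\xi_0)=\xi_0$ for $\xi_0\in Z$. By Proposition~\ref{p:flow}, there is $h_0>0$ such that
\begin{equation}\label{near}
\|\Psi_{s,t}-\id\|_{C^2}\le C|t-s|^\alpha\le\tfrac12\quad\text{for }|t-s|\le h_0.
\end{equation}

For smooth $z$, the kinetic equation for $f=\one_{\{u>\xi\}}$ is
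\begin{equation}\label{kinetic}
\partial_tf+V\dot z\cdot\nabla_Xf=\sigma(\xi)^2\Delta_xf+\partial_\xi q,
\end{equation}
where $q$ is the total defect measure; see \cite{CP} and \cite[Appendix~A]{FG19}. Testing with $\rho_t=\rho\circ\Psi_{t,0}$ removes the noise and gives
\begin{equation}\label{weak}
\int_\X f_t\rho_t=\int_\X\one_{\{u_0>\xi\}}\rho+\int_0^t\!\int_\X\sigma^2f_r\Delta_x\rho_r\dd X\dd r-\int_{[0,t]\times\X}\partial_\xi\rho_r\dd q .
\end{equation}
For a measure $q$ on $[0,T]\times\X$, we abbreviate $q([0,T]\times\T^d\times[-R,R])$ to $q\{|\xi|\le R\}$, and similarly for other sets of velocities.

\begin{definition}\label{d:sol}
Let $u_0\in L^1(\T^d)$. A function $u\in L^\infty([0,T];L^1(\T^d))$ is a \emph{pathwise kinetic solution} of \eqref{eqPhi} with datum $u_0$ if the following hold.

(i) For each $R>0$, the function $\Sigma((-R)\vee u\wedge R)$ belongs to $L^2([0,T];H^1(\T^d))$. We write $\nabla\Sigma(u)$ for the field that agrees with its gradient on $\{|u|<R\}$, for every $R$.

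(ii) There is a Radon measure $q\ge\delta_0(\xi-u)|\nabla\Sigma(u)|^2$ on $[0,T]\times\X$, with $q\{|\xi|\le R\}=o(R)$ as $R\to\infty$, such that for almost every $t$ the function $f=\one_{\{u>\xi\}}$ satisfies \eqref{weak} for all $\rho\in C_c^\infty(\X)$.
\end{definition}

\begin{remark}
Every solution in the sense of \cite[Definition~3.4]{FG19} is of this type. Take for $q$ the sum of its entropy and parabolic defect measures, which is finite. That definition uses $f-\one_{\{\xi<0\}}$ in place of $f$. Under \eqref{vanish} this makes no difference, since the flow preserves Lebesgue measure and the set $\{\xi<0\}$.
\end{remark}

We prove uniqueness in the following larger class.

\begin{definition}\label{d:gen}
A \emph{generalized solution} with datum $u_0$ is a measurable function $f:[0,T]\times\X\to[0,1]$, nonincreasing in $\xi$, with $\sup_t\|f_t-\one_{\{\xi<0\}}\|_{L^1(\X)}<\infty$, together with a nonnegative Radon measure $q$ on $[0,T]\times\X$. With $\nu_t=-\partial_\xi f_t$ and $\nu=\nu_t\dd t$, we require:

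(i) $\sigma\nabla_xf=F\nu$ in distributions, for a Borel vector field $F$ with $|F|^2\nu\le q$;

(ii) $q\{|\xi|\le R\}=o(R)$ and $\nu\{|\xi|>R\}=O(R^{-2\mu-1})$ as $R\to\infty$;

(iii) \eqref{weak} holds for every $t\in[0,T]$ and $\rho\in C_c^2(\X)$.
\end{definition}

By (iii), $t\mapsto f_t$ is weak-$*$ right-continuous with left limits $f_{t-}$. We set $f_{0-}=\one_{\{u_0>\xi\}}$. Subtracting two instances of \eqref{weak} gives the corresponding identity on $(s,t]$, for test functions transported from any time. We call
\[
\sup_{R\ge1}\big(R^{-1}q\{|\xi|\le R\}+R^{2\mu+1}\nu\{|\xi|>R\}\big)
\]
the \emph{size} of a generalized solution.

\begin{lem}\label{l:equiv}
If $u$ is a pathwise kinetic solution, then $\one_{\{u>\xi\}}$ is a generalized solution after a modification on a null set of times. Conversely, if $\one_{\{u>\xi\}}$ is a generalized solution, then $u$ is a pathwise kinetic solution.
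\end{lem}

\begin{proof}
Let $u$ be a pathwise kinetic solution and let $\psi\in C_c((-R,R))$. Then $\int_0^u\psi\sigma$ is a Lipschitz function of $\Sigma((-R)\vee u\wedge R)$. That Lipschitz function has derivative $\psi\circ\Sigma^{-1}$ away from the countably many values where $\Sigma$ is not injective. The gradient of a Sobolev function vanishes almost everywhere on each level set, so
\[
\nabla\int_0^u\psi\sigma=\psi(u)\nabla\Sigma(u).
\]
This is (i) of Definition~\ref{d:gen}, with $F=\nabla\Sigma(u)$.

Let $W(R)$ be the measure of $\{|u|>R\}\subset[0,T]\times\T^d$. If $\mu=0$, then $W(R)\le C/R$ by Chebyshev's inequality. Let $\mu>0$ and $R\ge K\vee2\|u\|_{L^\infty_tL^1_x}$. The function $\Sigma(R\vee u\wedge2R)-\Sigma(R)$ vanishes on at least half of the torus, and is at least $K^{-1}R^{\mu+1}$ where $u>2R$. Poincar\'e's inequality, and the same argument for negative values, give
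\begin{equation}\label{poincare}
W(2R)\le CR^{-2\mu-2}\,q\{R\le|\xi|\le2R\}.
\end{equation}
This proves (ii).

Identity \eqref{weak} extends to $C_c^2(\X)$ by density. At an exceptional time $t<T$, define $f_t$ as the weak-$*$ limit from the right along nonexceptional times, which exists by \eqref{weak}. At $T$, take the limit from the left and remove any mass of $q$ at time $T$. This gives (iii).

For the converse, test (i) of Definition~\ref{d:gen} with functions of $\xi$ increasing to $\one_{(-R,R)}$. This shows that $\nabla\Sigma((-R)\vee u\wedge R)=F(t,x,u)\one_{\{|u|<R\}}$, which is square integrable.
\end{proof}

The next lemma holds for signed solutions. It replaces the singular moment estimate of \cite{FG19}.

\begin{lem}\label{l:measure}
For a generalized solution, set $M=q+\bar\sigma|F|\nu$. Then, for $R\ge2$,
\begin{gather}
M\{|\xi|\le R\}\le q\{|\xi|\le R\}+C\log R,\label{Mbound}\\
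\limsup_{\beta\to0}\int_{\{|\xi|\le R\}}\frac{\beta^2}{(\kappa^2+\beta^2)^{3/2}}\dd q\le C.\label{betabound}
\end{gather}
The constant $C$ is independent of $R$. It depends on the solution only through its size and $\|z\|_\alpha$.
\end{lem}

\begin{proof}
We first show that, for $\xi_0\in Z$ and $a\in(0,\frac13]$,
\begin{equation}\label{density}
q\{|\xi-\xi_0|\le a\}\le Ca .
\end{equation}
Take a smooth nondecreasing $\psi:\R\to[0,1]$ with $\psi'$ supported in $[-3,3]$ and positive on $[-2,2]$. Take $\zeta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and set $\rho(\xi)=\psi((\xi-\xi_0)/a)\zeta(\xi-\xi_0)$. On a time interval $[s,s+h_0]$, test the equation with $\rho(\Pi)$, where $\Pi=\Pi_{r,s}$.

We have $\Pi(x,\xi_0)=\xi_0$ and $\frac12\le\partial_\xi\Pi\le\frac32$, and the second derivatives of $\Pi$ are Lipschitz by Proposition~\ref{p:flow}. Therefore $|\nabla_x\Pi|+|\nabla_x^2\Pi|\le C|\Pi-\xi_0|$, and
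\[
|\Delta_x[\rho(\Pi)]|\le C,\qquad\partial_\xi[\rho(\Pi)]\ge(Ca)^{-1}\one_{\{|\xi-\xi_0|\le a\}}-C .
\]
The test functions are bounded and supported in a fixed compact set, and $\sigma\in L^2_{\rm loc}$. Summing \eqref{weak} over finitely many such intervals gives \eqref{density}.

The zeros of $\kappa$ are simple. Summing \eqref{density} over dyadic shells around $Z$ therefore gives \eqref{betabound}, and shows that $\bar\sigma^2$ is locally $q$-integrable. By the Cauchy--Schwarz inequality, $\bar\sigma|F|\nu$ is locally finite. For large $R$, the same inequality and (ii) give
\[
\int_{\{R<|\xi|\le2R\}}\bar\sigma|F|\dd\nu\le CR^\mu R^{\frac12}R^{-\mu-\frac12}=C .
\]
Summing over dyadic $R$ proves \eqref{Mbound}.
\end{proof}

\section{Uniqueness}\label{s:unique}

Let $f$ and $g$ be generalized solutions driven by $z^1$ and $z^2$, and put $\bar g=1-g$. Objects associated with $f$ and $g$ carry the indices $1$ and $2$. In this section, $C$ may depend on the equation, on $\|z^i\|_\alpha$ and on the sizes of the solutions. It does not depend on the parameters $R,\epsilon,h,\tau,\beta$ introduced below.

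Let $\K^d_\epsilon$ and $\K^1_\delta$ be standard nonnegative, even mollifiers on $\T^d$ and $\R$. Fix $\zeta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and set $\zeta_t=\zeta(\Pi^1_{t,0}/R)$. By Proposition~\ref{p:flow}, for all sufficiently large $R$,
\[
\zeta_t=1\ \text{ if }|\xi|\le\tfrac12R,\qquad\zeta_t=0\ \text{ if }|\xi|\ge\tfrac52R,\qquad|\nabla_X\zeta_t|\le C/R .
\]
Define
\begin{align*}
J_t&=\int_\X\int_{\T^d}\zeta_t(x,\xi)f_t(x,\xi)\bar g_t(y,\xi)\K^d_\epsilon(x-y)\dd y\dd X,\\
\omega_t&=\sup_{|w|\le\epsilon}\int_{\{|\xi|\le3R\}}|g_t(x+w,\xi)-g_t(x,\xi)|\dd X .
\end{align*}

\begin{prop}\label{p:step}
Let $R$ be sufficiently large and let $\epsilon,h>0$ be sufficiently small, independently of $R$. Suppose that
\[
\varrho_\alpha(z^1,z^2)\le\epsilon,\qquad\epsilon\vee h^\alpha\le\tau\le1,\qquad\delta:=\epsilon h^\alpha/\tau .
\]
Then, for $0\le s\le t\le(s+h)\wedge T$,
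\begin{equation}\label{step}
J_t-J_s\le C(\tau+R^{-1})M_{s,t}+C\delta+Ch^\alpha\omega_t+C(t-s)\epsilon^{-2}\mathcal E_{3R}(C\delta),
\end{equation}
where $M_{s,t}=(M^1+M^2)((s,t]\times\T^d\times[-3R,3R])$. The same holds with $0-$ in place of $s$, or $t-$ in place of $t$, with the corresponding endpoint included or excluded.
\end{prop}

\begin{proof}
Note that $\epsilon h^\alpha\le\delta\le\epsilon\le\tau$.

\textbf{Step 1: The kernel.}
Let $\beta\in(0,1]$, which will tend to zero, and set
\[
k=(\kappa^2+\beta^2)^{1/2},\qquad\ell(\xi)=\int_0^\xi\frac{1}{k}.
\]
Then $k\le C$, $|k'|\le C$ and $|k''|\le C(1+\beta^2k^{-3})$. For $r\in[s,t]$, write
\[
(Y^1,\Pi^1)=\Psi^1_{r,s}(X),\qquad(Y^2,\Pi^2)=\Psi^2_{r,s}(X'),\qquad L^i=\ell(\Pi^i).
\]
Define
\[
P=\K^d_\epsilon(Y^1-Y^2),\quad N=\K^1_\delta(L^1-L^2),\quad H=\frac1{k(\Pi^2)},\quad\varphi_r=PNH,\quad\phi_r=\zeta_r(X)\varphi_r .
\]
The function $\phi_r\in C_c^2(\X^2)$ is transported by $\Psi^1$ in $X$ and by $\Psi^2$ in $X'$. Since $\Psi^2$ preserves measure, $\int_\X\varphi_r\dd X'=1$.

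Put $\hat X=(x,\ell(\xi))$ and $\hat X'=(y,\ell(\eta))$, lifting $x$ and $y$ to $\R^d$. By Lemma~\ref{l:log}, uniformly in $\beta$,
\begin{equation}\label{logflow}
\begin{gathered}
|L^1-\ell(\xi)|+|L^2-\ell(\eta)|+|\nabla_xL^1|+|\nabla_yL^2|\le Ch^\alpha,\\
|(Y^1-Y^2,L^1-L^2)-(\hat X-\hat X')|+|\nabla_xL^1-\nabla_yL^2|\le Ch^\alpha(|\hat X-\hat X'|+\epsilon).
\end{gathered}
\end{equation}
For small $h$, it follows that on the support of $\varphi_r$ we have $|\hat X-\hat X'|\le C\epsilon$, and then
\begin{equation}\label{support}
|x-y|\le C\epsilon,\qquad|\ell(\xi)-\ell(\eta)|\le C\delta,\qquad|\xi-\eta|\le C\delta .
\end{equation}
On this support, \eqref{logflow} and Proposition~\ref{p:flow} give
\begin{equation}\label{differences}
|\nabla_X\Psi^1_{r,s}(X)-\nabla_{X'}\Psi^2_{r,s}(X')|+|\nabla_xL^1-\nabla_yL^2|\le Ch^\alpha\epsilon .
\end{equation}
The derivative of $\log k$ with respect to $\ell$ is $k'$, which is bounded. Thus $k(\xi)$, $k(\eta)$, $k(\Pi^1)$ and $k(\Pi^2)$ are comparable on the support, and $k(\Pi^2)/k(\Pi^1)=1+O(\delta)$.

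Let $\Gamma(X,X')$ equal $\epsilon^{-d}\delta^{-1}k(\eta)^{-1}$ where \eqref{support} holds and $|\xi|,|\eta|\le3R$, and let it be zero elsewhere. Then
\[
\phi_r\le C\Gamma,\qquad\int_\X\Gamma\dd X\le C,\qquad\int_\X\Gamma\dd X'\le C .
\]

\textbf{Step 2: Derivatives of the kernel.}
Let $D=\nabla_x+\nabla_y$. By \eqref{differences},
\[
|DP|\le Ch^\alpha\epsilon^{-d},\qquad|DN|\le Ch^\alpha\epsilon\,\delta^{-2}=C\tau\delta^{-1}.
\]
Also $\nabla_yH=-Hk'(\Pi^2)\nabla_yL^2=O(h^\alpha)H$. A single derivative $\nabla_x$ or $\nabla_y$ costs a factor $C\epsilon^{-1}$ on $P$, and a factor $Ch^\alpha\delta^{-1}\le C\epsilon^{-1}$ on $N$. The mixed derivative $\nabla_x\cdot\nabla_y$ involves only first derivatives of each flow. Hence
\begin{equation}\label{horizontal}
|D\phi_r|\le C(\tau+R^{-1})\Gamma,\qquad|\nabla_x\cdot\nabla_y\phi_r|\le C\epsilon^{-2}\Gamma .
\end{equation}

For the velocity derivatives, introduce the positive weight
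\[
\Lambda=\frac{\partial_\xi L^1}{\partial_\eta L^2}=\frac{k(\Pi^2)\,\partial_\xi\Pi^1}{k(\Pi^1)\,\partial_\eta\Pi^2}.
\]
By its definition, $(\partial_\xi+\Lambda\partial_\eta)N=0$. On the support, $\Lambda=1+O(\epsilon)$. By \eqref{near} and \eqref{differences}, we get $|\partial_\xi Y^1-\Lambda\partial_\eta Y^2|\le Ch^\alpha\epsilon$, and so $|(\partial_\xi+\Lambda\partial_\eta)P|\le Ch^\alpha\epsilon^{-d}$. Now
\begin{align*}
\partial_\xi\varphi_r+\partial_\eta(\Lambda\varphi_r)&=NH(\partial_\xi+\Lambda\partial_\eta)P+PN\,\partial_\eta(\Lambda H),\\
\partial_\eta\varphi_r+\partial_\xi(\Lambda^{-1}\varphi_r)&=\Lambda^{-1}NH(\partial_\xi+\Lambda\partial_\eta)P+PN\big(\partial_\eta H+H\partial_\xi(\Lambda^{-1})\big).
\end{align*}
Direct differentiation gives
\begin{align*}
\partial_\eta(\Lambda H)&=-\Lambda H\,\frac{\partial_\eta^2\Pi^2}{\partial_\eta\Pi^2},\\
\partial_\eta H+H\partial_\xi(\Lambda^{-1})&=H\,\partial_\eta\Pi^2\,\frac{k'(\Pi^1)-k'(\Pi^2)}{k(\Pi^2)}-\Lambda^{-1}H\,\frac{\partial_\xi^2\Pi^1}{\partial_\xi\Pi^1}.
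\end{align*}
The second derivatives of $\Pi^i$ are $O(h^\alpha)$. The mean value theorem in the variable $\ell$ gives
\[
|k'(\Pi^1)-k'(\Pi^2)|\le C\delta\,k(\eta)\big(1+\beta^2k(\eta)^{-3}\big).
\]
After including the cutoff $\zeta_r$, we obtain
\begin{equation}\label{vertical}
\begin{aligned}
|\partial_\xi\phi_r+\partial_\eta(\Lambda\phi_r)|&\le C(\tau+R^{-1})\Gamma,\\
|\partial_\eta\phi_r+\partial_\xi(\Lambda^{-1}\phi_r)|&\le C\big(\tau+R^{-1}+\delta\beta^2k(\eta)^{-3}\big)\Gamma .
\end{aligned}
\end{equation}

\textbf{Step 3: The defect measures.}
Set $I_r=\iint f_r(X)\bar g_r(X')\phi_r\dd X\dd X'$. We claim that
\begin{equation}\label{product}
\begin{aligned}
I_t-I_s={}&\int_s^t\!\iint f_r\bar g_r\big(\sigma(\xi)^2\Delta_x+\sigma(\eta)^2\Delta_y\big)\phi_r\dd X\dd X'\dd r\\
&-\int_{(s,t]\times\X}\int\bar g_{r-}\,\partial_\xi\phi_r\dd X'\dd q^1+\int_{(s,t]\times\X}\int f_r\,\partial_\eta\phi_r\dd X\dd q^2 .
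\end{aligned}
\end{equation}
If $\phi_s$ is a product of a function of $X$ and a function of $X'$, this is \eqref{weak} combined with the product rule for right-continuous functions of bounded variation. Such products span a dense subspace of $C_c^2(\X^2)$, which proves the claim.

In the last two terms, use \eqref{vertical} and integrate by parts, with $\partial_\eta\bar g=\nu^2$ and $\partial_\xi f=-\nu^1$. Their sum is at most
\[
-\iint\Lambda\phi_r\dd\nu^2_{r-}\dd q^1-\iint\Lambda^{-1}\phi_r\dd\nu^1_r\dd q^2+\mathrm{Err},
\]
where
\[
\mathrm{Err}=C(\tau+R^{-1})M_{s,t}+C\delta\int_{\{|\eta|\le3R\}}\beta^2k^{-3}\dd q^2 .
\]
We have $q^i\ge|F^i|^2\nu^i$, and $\nu^2_{r-}=\nu^2_r$ for almost every $r$. Since $\Lambda|F^1|^2+\Lambda^{-1}|F^2|^2\ge2F^1\cdot F^2$, the two nonpositive terms sum to at most
\[
-2\int_s^t\!\iint\phi_r\,F^1\cdot F^2\dd\nu^1_r\dd\nu^2_r\dd r
=2\int_s^t\!\iint\sigma(\xi)\sigma(\eta)f_r\bar g_r\,\nabla_x\cdot\nabla_y\phi_r\dd X\dd X'\dd r .
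\]
The equality is Definition~\ref{d:gen}(i), used once in each variable.

\textbf{Step 4: The diffusion terms.}
We combine the last expression with the first term of \eqref{product}, using
\begin{multline*}
\sigma(\xi)^2\Delta_x+\sigma(\eta)^2\Delta_y+2\sigma(\xi)\sigma(\eta)\nabla_x\cdot\nabla_y\\
=\sigma(\xi)^2\,\nabla_x\cdot D+\sigma(\eta)^2\,\nabla_y\cdot D-(\sigma(\xi)-\sigma(\eta))^2\,\nabla_x\cdot\nabla_y .
\end{multline*}
For almost every $r$ and every vector field $G\in C_c^1(\X)$,
\[
\Big|\int\sigma^2f_r\,\nabla_x\cdot G\Big|\le2\int|G|\,\bar\sigma|F^1|\dd\nu^1_r .
\]
To see this, approximate one factor $\sigma$ in $L^2_{\rm loc}$ by smooth functions bounded by $2\bar\sigma$, and use Definition~\ref{d:gen}(i). The same bound holds for $\bar g$. By \eqref{horizontal}, the two terms containing $D$ thus contribute at most $C(\tau+R^{-1})M_{s,t}$.

Let $\Theta^\beta_\lambda\xi=\ell^{-1}(\ell(\xi)+\lambda)$, which is the flow of $k$. By \eqref{horizontal} and the substitution $\eta=\Theta^\beta_\lambda\xi$, the remaining term contributes at most
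\[
C(t-s)\epsilon^{-2}\sup_{|\lambda|\le C\delta}\int_{-3R}^{3R}|\sigma(\Theta^\beta_\lambda\xi)-\sigma(\xi)|^2\dd\xi .
\]
As $\beta\to0$, the maps $\Theta^\beta_\lambda$ converge uniformly to $\Theta_\lambda$ and remain uniformly bi-Lipschitz. Approximating $\sigma$ in $L^2_{\rm loc}$ by continuous functions shows that the supremum converges to $\mathcal E_{3R}(C\delta)$. With \eqref{betabound}, we conclude that
\begin{equation}\label{Iest}
\limsup_{\beta\to0}(I_t-I_s)\le C(\tau+R^{-1})M_{s,t}+C\delta+C(t-s)\epsilon^{-2}\mathcal E_{3R}(C\delta).
\end{equation}

\textbf{Step 5: The conclusion.}
It remains to compare $I$ with $J$. By monotonicity and \eqref{support}, on the support of $\varphi_r$,
\[
|\bar g_r(y,\eta)-\bar g_r(y,\xi)|\le g_r(y,\xi-C\delta)-g_r(y,\xi+C\delta).
\]
The right side has $\xi$-integral at most $2C\delta$. So replacing $\bar g_r(y,\eta)$ by $\bar g_r(y,\xi)$ changes $I_r$ by at most $C\delta$. The new expression is $J_r$ with $\K^d_\epsilon(x-y)$ replaced by
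\[
p_r(X,y)=\int_\R\varphi_r\dd\eta=\int_\R\frac{P}{\partial_\eta\Pi^2}\,\K^1_\delta(L^1-L^2)\dd L^2 .
\]
At $r=s$ we have $p_s=\K^d_\epsilon(x-y)$, so $|I_s-J_s|\le C\delta$.

At $r=t$, both kernels vanish unless $|x-y|\le C\epsilon$. If $|x-y|\le C\epsilon$ and $N\ne0$, then \eqref{logflow} gives $Y^1-Y^2=x-y+O(h^\alpha\epsilon)$. Since $\partial_\eta\Pi^2=1+O(h^\alpha)$,
\[
|p_t(X,y)-\K^d_\epsilon(x-y)|\le Ch^\alpha\epsilon^{-d}\one_{\{|x-y|\le C\epsilon\}} .
\]
Both kernels have integral one in $y$. In their difference we may therefore replace $\bar g_t(y,\xi)$ by $\bar g_t(y,\xi)-\bar g_t(x,\xi)$. Splitting a translation of length $C\epsilon$ into boundedly many of length $\epsilon$, we get $|I_t-J_t|\le C\delta+Ch^\alpha\omega_t$.

Since $J$ does not depend on $\beta$, \eqref{Iest} now gives \eqref{step}. The proof for the endpoints $0-$ and $t-$ is identical.
\end{proof}

\begin{thm}\label{t:comparison}
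Let $f$ and $g$ be generalized solutions with the same signal and with data $u_0^1$ and $u_0^2$. Then, for every $t\in[0,T]$,
\[
\int_\X f_t(1-g_t)\le\|(u_0^1-u_0^2)_+\|_{L^1(\T^d)} .
\]
The same holds with $t-$ in place of $t$.
\end{thm}

\begin{proof}
Put $M_R=(M^1+M^2)\{|\xi|\le3R\}$. By \eqref{Mbound}, $M_R=o(R)$. Take a partition $(t_i)$ of $[0,t]$ with mesh at most $h$ and at most $C/h$ intervals. Summing \eqref{step} gives
\begin{equation}\label{sum}
J_t\le J_{0-}+C(\tau+R^{-1})M_R+C\frac\delta h+Ch^\alpha\sum_{i\ge1}\omega_{t_i}+C\epsilon^{-2}\mathcal E_{3R}(C\delta).
\end{equation}
As $\epsilon\to0$, we have $J_t\to\int\zeta_tf_t\bar g_t$ and $\limsup J_{0-}\le\|(u_0^1-u_0^2)_+\|_{L^1}$.

\emph{Case $\theta_1=1$.} Fix $h$ and the partition. Take $\tau=h^{\alpha/2}$, so that $\delta=\epsilon h^{\alpha/2}$. As $\epsilon\to0$, each $\omega_{t_i}$ tends to zero by continuity of translations in $L^1$. Therefore
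\[
\int_\X\zeta_tf_t\bar g_t\le\|(u_0^1-u_0^2)_+\|_{L^1}+C(h^{\alpha/2}+R^{-1})M_R+CC_{3R}h^\alpha .
\]
Let $h\to0$, and then $R\to\infty$.

\emph{Case \eqref{balance}.} By Definition~\ref{d:gen}(i), for almost every $r$ and every $w$,
\[
\int_{\{|\xi|\le3R\}}\sigma(\xi)|g_r(x+w,\xi)-g_r(x,\xi)|\dd X\le|w|\int_{\{|\xi|\le3R\}}|F^2|\dd\nu^2_r .
\]
Treating the velocities with $\sigma<\lambda$ and $\sigma\ge\lambda$ separately, and optimizing in $\lambda$, gives
\[
\int_0^T\omega_r\dd r\le C(1+M_R)\mathcal D_{3R}(\epsilon).
\]
In each interval $(\frac{i-1}2h,\frac i2h)\subset[0,t]$, choose $t_i$ so that $\omega_{t_i}$ is at most the mean of $\omega$ over that interval. Add the final point $t$, where $\omega_t\le6R$. Then
\[
h^\alpha\sum_i\omega_{t_i}\le CC_{3R}(1+M_R)h^{\alpha-1}\epsilon^{\theta_2}+6Rh^\alpha .
\]
By \eqref{balance}, we can choose $a_1$ slightly below $\theta_2/(1-\alpha)$, and then $a_2\in(0,1\wedge\alpha a_1)$ small, so that
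\[
(1-\alpha)a_1+a_2<\theta_2,\qquad\theta_1(1+\alpha a_1-a_2)>1 .
\]
Take $h=\epsilon^{a_1}$ and $\tau=\epsilon^{a_2}$, so that $\delta=\epsilon^{1+\alpha a_1-a_2}$. Since $\theta_2\le1$, each of $\delta/h$, $h^{\alpha-1}\epsilon^{\theta_2}$ and $\epsilon^{-2}\delta^{2\theta_1}$ is a positive power of $\epsilon$. Thus, for some $a=a(\alpha,\theta_1,\theta_2)>0$,
\begin{equation}\label{quant}
J_t\le J_{0-}+CR^{-1}M_R+C(R+C_{3R})(1+M_R)\,\epsilon^a .
\end{equation}
Let $\epsilon\to0$, and then $R\to\infty$.

In both cases the argument applies equally to $t-$.
\end{proof}

Theorem~\ref{t:unique} follows from Theorem~\ref{t:comparison} and Lemma~\ref{l:equiv}. For later use, note that the derivation of \eqref{quant} required only \eqref{balance} and $\varrho_\alpha(z^1,z^2)\le\epsilon$, and not that the two signals agree.

\begin{cor}\label{c:reduction}
Every generalized solution has the form $f_t=\one_{\{u_t>\xi\}}$, where $u$ is a pathwise kinetic solution. Moreover, $q(\{t\}\times\X)=0$ for every $t\in[0,T]$.
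\end{cor}

\begin{proof}
Theorem~\ref{t:comparison} with $g=f$ shows that $f_t$ and $f_{t-}$ take only the values $0$ and $1$. By monotonicity, they equal $\one_{\{u_t>\xi\}}$ and $\one_{\{u_{t-}>\xi\}}$ for some $u_t,u_{t-}\in L^1(\T^d)$. Lemma~\ref{l:equiv} gives the first claim.

Let $q_t$ be the restriction of $q$ to $\{t\}\times\X$. By \eqref{weak}, $f_t-f_{t-}=\partial_\xi q_t$. Test this with $\psi(x)\zeta(\xi/R)$ and let $R\to\infty$. Since $q\{|\xi|\le R\}=o(R)$, we find $u_t=u_{t-}$. Then $\partial_\xi q_t=0$, and the same growth bound forces $q_t=0$.
\end{proof}

\section{Stable estimates and existence}\label{s:exist}

Let $z^j$ be smooth paths whose lifts converge to $z$. Let $u_0^j$ be smooth functions converging to $u_0$ in $L^1(\T^d)$. Set $\sigma_j=\sigma*\K^1_{1/l_j}+1/l_j$, where $l_j\ge1$ and $l_j\to\infty$. Then $\sigma_j\to\sigma$ in $L^2_{\rm loc}$, and the bounds of Assumption~\ref{a:Phi}(a) hold for large $|\xi|$, uniformly in $j$. Consider
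\begin{equation}\label{regularized}
\partial_tu^j=\nabla\cdot(\sigma_j(u^j)^2\nabla u^j)+\nabla\cdot(A(x,u^j)\dot z^j),\qquad u^j(0)=u_0^j .
\end{equation}
The maximum principle bounds $|u^j|$ by $\|u_0^j\|_\infty+\|c\|_\infty\int_0^T|\dot z^j|$. On this range the equation is uniformly parabolic, so it has a global classical solution \cite[Chapter~V]{LSU}. By the chain rule, $f^j=\one_{\{u^j>\xi\}}$ satisfies \eqref{kinetic} and \eqref{weak} with $\sigma_j$ and $z^j$, and with
\[
F^j=\sigma_j(u^j)\nabla u^j,\qquad q^j=\delta_0(\xi-u^j)|F^j|^2 .
\]
Write $E^j_t(R)=\int_{\T^d}(|u^j_t|-R)_+\dd x$, and let $W^j(R)$ be the measure of $\{|u^j|>R\}$.

\begin{prop}\label{p:stable}
For all $j$ and all $R\ge1$,
\begin{gather}
\sup_t\|u^j_t\|_{L^1}+q^j\{|\xi|\le1\}+R^{2\mu+1}W^j(R)\le C,\label{stable1}\\
\sup_tE^j_t(R)+R^{-1}q^j\{R\le|\xi|\le2R\}\le C\big(E^j_0(R/C)+R^{-1}\big).\label{stable2}
\end{gather}
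The constant depends on the data and signals only through $\sup_j\|u_0^j\|_{L^1}$ and $\sup_j\|z^j\|_\alpha$.
\end{prop}

\begin{proof}
We drop the index $j$, except on $\sigma_j$. Let $\psi$ be smooth and nondecreasing, zero near $-\infty$ and constant near $+\infty$. Since $u$ is bounded, we may test with $\psi(\Pi_{r,s})$. For $s\le t\le s+h_0$, \eqref{near} gives
\begin{equation}\label{entropy}
\int f_t\,\psi(\Pi_{t,s})+\frac12\int_{[s,t]\times\X}\psi'(\Pi_{r,s})\dd q
\le\int f_s\psi+C\int_s^t\!\int\sigma_j^2f_r\,(|\psi'|+|\psi''|)(\Pi_{r,s}).
\end{equation}
The symmetric inequality holds for $1-f$ and negative velocities. For fixed $\psi$, the last term is bounded uniformly in $j$. Iterating over the time intervals therefore bounds $\sup_t\|u_t\|_{L^1}$, and bounds $q\{|\xi|\le R\}$ for each fixed $R$. It remains to consider large $R$.

Choose $\psi$ equal to $0$ on $(-\infty,\frac23]$ and to $1$ on $[3,\infty)$, with $\psi'>0$ on $[\frac34,\frac52]$. Apply \eqref{entropy} to $\psi(\cdot/R)$, and recall that $|\Pi_{r,s}-\xi|\le\frac12$. For large $R$ we get
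\begin{equation}\label{tail}
E_t(4R)+R^{-1}q\big([s,t]\times\{R\le|\xi|\le2R\}\big)\le CE_s(R/2)+CR^{2\mu}W(R/2).
\end{equation}
Put $w(R)=R^{2\mu+1}W(R)$. If $\mu=0$, then $w\le C$ by Chebyshev's inequality. If $\mu>0$, sum \eqref{tail} over the time intervals and use \eqref{poincare}. For large $R$, this gives
\[
w(2R)\le C+CR^{-1}w(R/2).
\]
Since $W\le T$, the function $w$ is bounded on bounded sets, uniformly in $j$. The recursion then shows that $w\le C$ on $[1,\infty)$, which completes \eqref{stable1}.

The last term of \eqref{tail} is now at most $C/R$. Iterating \eqref{tail} over the $\lceil T/h_0\rceil$ time intervals gives \eqref{stable2}.
\end{proof}

\begin{thm}\label{t:limit}
The solutions of \eqref{regularized} converge in $C([0,T];L^1(\T^d))$ to a pathwise kinetic solution of \eqref{eqPhi} with datum $u_0$.
\end{thm}

\begin{proof}
Along a subsequence, $f^j\to f$ weak-$*$ in $L^\infty([0,T]\times\X)$, and $q^j\to q$ and $\nu^j\to\nu$ vaguely on $[0,T]\times\X$. We check that the limit is a generalized solution.

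By Proposition~\ref{p:flow}, the transported test functions converge in $C^2$, uniformly in time. Also $\sigma_j^2\to\sigma^2$ in $L^1_{\rm loc}$. Suppose that $t_j\to t$ and $q(\{t\}\times\X)=0$, or that $t_j=t=T$. Then the right side of \eqref{weak} for $f^j$ at time $t_j$ converges. So $f^j_{t_j}$ converges weak-$*$ to a function $f_t$ satisfying \eqref{weak}. At the countably many remaining times, define $f_t$ by taking limits from the right. This gives a version of $f$ that satisfies Definition~\ref{d:gen}(iii).

Monotonicity in $\xi$ and the bounds \eqref{stable1} pass to the limit. Since $u_0^j\to u_0$ in $L^1$, we have $\sup_jE_0^j(R)\to0$ as $R\to\infty$. Summing \eqref{stable2} over dyadic intervals then gives $q\{|\xi|\le R\}=o(R)$. This proves (ii).

For (i), let $\psi\ge0$ and the vector field $G$ be smooth and compactly supported. Then
\[
-2\int\sigma_jf^j\,\nabla_x\cdot(\psi G)=2\int\psi\,G\cdot F^j\dd\nu^j\le\int\psi|G|^2\dd\nu^j+\int\psi\dd q^j .
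\]
Passing to the limit and optimizing over multiples of $G$, we obtain
\[
|\langle\sigma\nabla_xf,\psi G\rangle|\le\|G\|_{L^2(\psi\nu)}\Big(\int\psi\dd q\Big)^{1/2}.
\]
By the Riesz representation theorem, $\sigma\nabla_xf=F\nu$ with $|F|^2\nu\le q$.

Corollary~\ref{c:reduction} now shows that $f=\one_{\{u>\xi\}}$ for a pathwise kinetic solution $u$, and that $q$ has no atoms in time. Hence $f^j_{t_j}\to f_t$ weak-$*$ whenever $t_j\to t$. When indicator functions converge weakly to an indicator function, they converge in $L^1_{\rm loc}$. With the tail bound \eqref{stable2}, this gives $u^j_{t_j}\to u_t$ in $L^1(\T^d)$ whenever $t_j\to t$. It follows that $u$ is continuous in time and that the convergence is uniform. By uniqueness, the whole sequence converges.
\end{proof}

Since \eqref{regularized} conserves mass, Theorem~\ref{t:exist} follows.

\begin{proof}[Proof of Theorem~\ref{t:cts}]
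Let $(z^j,u_0^j)\to(z,u_0)$, with solutions $u^j$ and $u$; these signals and data need not be smooth. By Theorem~\ref{t:limit}, we can choose a solution $\tilde u^j$ of a regularized problem within $1/j$ of $u^j$. We can also take $l_j\ge j$, and its signal and datum within $1/j$ of $z^j$ and $u_0^j$. A second application of Theorem~\ref{t:limit} gives $\tilde u^j\to u$. Hence $u^j\to u$.

For the rate, assume that $\theta_2>0$ and that $C_R$ grows polynomially. Then \eqref{balance} holds, also when $\theta_1=1$, so \eqref{quant} is available. By Sobolev embedding, $u_0\in L^p(\T^d)$ for some $p=p(d,\varsigma)\in(1,2)$. Use mollifications of $u_0$ as the data in \eqref{regularized}. Proposition~\ref{p:stable} and \eqref{Mbound} then bound the sizes of $u^1$ and $u^2$, and give, for $R\ge2$ and $i=1,2$,
\[
\sup_t\|(|u^i_t|-R/2)_+\|_{L^1}+R^{-1}M_R\le CR^{1-p}.
\]
Define
\[
Q_t(u^1,u^2)=\iint\K^d_\epsilon(x-y)\,(u^1_t(x)-u^2_t(y))_+\dd x\dd y .
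\]
Since $\zeta_t=1$ for $|\xi|\le R/2$, we have $Q_t(u^1,u^2)\le J_t+CR^{1-p}$. Since $u_0\in W^{\varsigma,1}$, we have $J_{0-}\le C\epsilon^\varsigma$. If $\epsilon\ge\varrho_\alpha(z^1,z^2)$ is small, \eqref{quant} therefore gives
\[
Q_t(u^1,u^2)\le C\big(\epsilon^\varsigma+R^{1-p}+R^{a_0}\epsilon^a\big),
\]
where $a_0$ depends only on the growth of $C_R$. With $R=\epsilon^{-a/(a_0+p-1)}$, the right side is at most $C\epsilon^\vartheta$ for some $\vartheta>0$.

The same bound holds for $Q_t(u^2,u^2)$. By the triangle inequality,
\[
\|(u^1_t-u^2_t)_+\|_{L^1}\le Q_t(u^1,u^2)+Q_t(u^2,u^2)\le C\epsilon^\vartheta .
\]
Take $\epsilon=\varrho_\alpha(z^1,z^2)$ and exchange the two solutions. If this distance is not small, the estimate follows from \eqref{stable1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rds}]
Let $U(t,\omega,u_0)$ be the solution at time $t$ driven by $z(\omega)$. It is defined for all $t\ge0$, by existence and uniqueness on each bounded interval. By Theorem~\ref{t:cts}, it is jointly measurable, and continuous in $(t,u_0)$. Subtracting \eqref{weak} at time $s$ shows that $t\mapsto U(s+t,\omega,u_0)$ is a solution with signal $z(S_s\omega)$ and datum $U(s,\omega,u_0)$. By uniqueness,
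\[
U(s+t,\omega,u_0)=U(t,S_s\omega,U(s,\omega,u_0))
\]
for all $s,t\ge0$, all $\omega$ and all $u_0$.
\end{proof}

This completes the proof of Theorem~\ref{t:general}. By Section~\ref{s:examples}, it also proves Theorems~\ref{t:unique} to \ref{t:novanish}.

\appendix

\section{Rough path estimates}\label{s:rough}

We use two facts from Friz and Victoir \cite{FV}. In both, $\gamma>1/\alpha$, and the constants depend only on $T$, $\alpha$, $\gamma$, the norm of the vector fields and a bound for $\|z^i\|_\alpha$.

First, vector fields in $C_b^{\gamma+j}$ generate a flow of $C^{j+1}$-diffeomorphisms with bounded derivatives of orders $1$ to $j+1$ \cite[Proposition~11.11]{FV}.

Second, for vector fields in $C_b^\gamma$, solutions $y^i$ driven by $z^i$ satisfy \cite[Theorems~10.14 and 10.26]{FV}
\begin{equation}\label{FVest}
\begin{gathered}
|y^1_t-y^1_s|\le C|t-s|^\alpha,\\
|(y^1_t-y^1_s)-(y^2_t-y^2_s)|\le C|t-s|^\alpha\big(|y^1_s-y^2_s|+\varrho_\alpha(z^1,z^2)\big).
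\end{gathered}
\end{equation}

\begin{prop}\label{p:flow}
Let $j\in\{1,2\}$, and let $\id+e^i_{s,t}$ be the flow driven by $z^i$ of vector fields in $C_b^{\gamma+j}(\R^{d+1})$. Then, for $0\le l\le j$ and $s,t\in[0,T]$,
\begin{gather*}
|\nabla^le^1_{s,t}(X)|\le C|t-s|^\alpha,\\
|\nabla^le^1_{s,t}(X)-\nabla^le^2_{s,t}(X')|\le C|t-s|^\alpha\big(|X-X'|+\varrho_\alpha(z^1,z^2)\big).
\end{gather*}
\end{prop}

\begin{proof}
The flow and its first $j$ derivatives solve the rough differential equation obtained by differentiating $j$ times. Its vector fields are polynomials in the derivative variables, with coefficients in $C_b^\gamma$. These variables stay bounded by the first fact, so the vector fields may be cut off to lie in $C_b^\gamma$. Now apply \eqref{FVest}. For $t<s$, use the time-reversed paths.
\end{proof}

\begin{lem}\label{l:log}
Let $k=(\kappa^2+\beta^2)^{1/2}$ and $\ell(\xi)=\int_0^\xi k^{-1}$. In the coordinates $(x,\ell)$, the characteristics satisfy the estimates of Proposition~\ref{p:flow} with $j=1$, uniformly in $\beta\in(0,1]$.
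\end{lem}

\begin{proof}
Since $c$ vanishes on $Z$ and the zeros of $\kappa$ are simple, $\tilde c=c/\kappa$ belongs to $C_b^{\gamma+1}$. Geometric rough differential equations obey the ordinary chain rule. In the new coordinates, the vector fields are therefore $(-b,\tilde c\,\kappa/k)$. We have $\partial_\ell=k\partial_\xi$, so
\[
\partial_\ell\xi=k,\qquad\partial_\ell k=\kappa\kappa',\qquad\partial_\ell\kappa^{(l)}=k\kappa^{(l+1)},\qquad\partial_\ell\frac\kappa k=\kappa'\Big(1-\frac{\kappa^2}{k^2}\Big).
\]
By induction, every $\ell$-derivative of $\xi$ and of $\kappa/k$ is a polynomial in $k$, $\kappa/k$, $\kappa$ and the derivatives of $\kappa$. All of these are bounded uniformly in $\beta$. The new vector fields are thus bounded in $C_b^{\gamma+1}$ uniformly in $\beta$, and Proposition~\ref{p:flow} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BRS} I. Bailleul, S. Riedel and M. Scheutzow, \emph{Random dynamical systems, rough paths and rough flows}, J. Differential Equations 262 (2017).
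\bibitem{Carrillo} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. 147 (1999).
\bibitem{CP} G.-Q. Chen and B. Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).
\bibitem{Clini} A. Clini, \emph{Porous media equations with nonlinear gradient noise and Dirichlet boundary conditions}, Stochastic Process. Appl. 159 (2023); arXiv:2205.00836.
\bibitem{CG} B. Cockburn and G. Gripenberg, \emph{Continuous dependence on the nonlinearities of solutions of degenerate parabolic equations}, J. Differential Equations 151 (1999).
\bibitem{DG} K. Dareiotis and B. Gess, \emph{Nonlinear diffusion equations with nonlinear gradient noise}, Electron. J. Probab. 25 (2020); arXiv:1811.08356.
\bibitem{DHV} A. Debussche, M. Hofmanov\'a and J. Vovelle, \emph{Degenerate parabolic stochastic partial differential equations: quasilinear case}, Ann. Probab. 44 (2016).
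\bibitem{DV} A. Debussche and J. Vovelle, \emph{Scalar conservation laws with stochastic forcing}, J. Funct. Anal. 259 (2010).
\bibitem{EGHM} R. Eymard, T. Gallou\"et, R. Herbin and A. Michel, \emph{Convergence of a finite volume scheme for nonlinear degenerate parabolic equations}, Numer. Math. 92 (2002).
\bibitem{FG19} B. Fehrman and B. Gess, \emph{Well-posedness of nonlinear diffusion equations with nonlinear, conservative noise}, Arch. Ration. Mech. Anal. 233 (2019); arXiv:1712.05775.
\bibitem{FG23} B. Fehrman and B. Gess, \emph{Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift}, Invent. Math. 234 (2023); the appendix is cited from arXiv:1910.11860.
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{GS15} B. Gess and P. E. Souganidis, \emph{Scalar conservation laws with multiple rough fluxes}, Commun. Math. Sci. 13 (2015); arXiv:1406.2978.
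\bibitem{GS17} B. Gess and P. E. Souganidis, \emph{Stochastic non-isotropic degenerate parabolic-hyperbolic equations}, Stochastic Process. Appl. 127 (2017); arXiv:1611.01303.
\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.
\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, \emph{Scalar conservation laws with rough (stochastic) fluxes}, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013).
\bibitem{Perthame} B. Perthame, \emph{Kinetic Formulation of Conservation Laws}, Oxford University Press, 2002.
\end{thebibliography}

\end{document}
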